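# ISOTYPIC FINITELY GENERATED ALGEBRAS AND GROUPS NEED NOT BE ISOMORPHIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two algebras have the same logical geometry exactly when they are isotypic, that is, when they realize the same first-order types. B. Plotkin asked whether finitely generated isotypic groups, or algebras, must be isomorphic. We show that the answer is negative for groups, and for associative and Lie algebras over any countable or algebraically closed field. In each case we construct infinitely many pairwise non-isomorphic finitely generated objects, each of which embeds elementarily into all the others. We also prove that, over any field, a finitely generated associative algebra with a polynomial identity is determined by its types. Thus, over the fields above, Plotkin's problem has a positive answer in a variety of associative algebras if and only if the variety is proper.

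## 1. INTRODUCTION

Fix a variety $\Theta$ of algebras, and write $F(X)$ for its free algebra on a finite set $X$. For $G\in\Theta$, subsets of the affine space $Hom(F(X),G)$ can be cut out by equations or by arbitrary first-order formulas. The first choice gives the algebraic geometry of $G$, and the second gives its logical geometry. The central question of Plotkin's theory is when two algebras have the same geometry [4, 14, 15].

One part of this question concerns the automorphisms of the category of free algebras, since they twist the geometry. For the variety $\mathcal A$ of associative algebras over a field $K$, Kanel-Belov, Berzins and Lipyanski [9] described these automorphisms, together with those of the semigroups $End\,F(X)$. Up to inner ones, the only twists are by automorphisms of $K$ and by passage to the opposite algebra.

The other part asks how much of an algebra its geometry remembers. Algebraic geometry does not distinguish $G$ from $G\times G$. Logical geometry is much finer: two algebras have the same logical geometry if and only if they are isotypic [15, 18]. This leads to the following problem of Plotkin, usually stated for groups (see [2, 12]).

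**Problem.** Are any two isotypic finitely generated groups, or algebras of a given variety, isomorphic?

We prove that the answer is negative for groups, for associative algebras and for Lie algebras (Theorem 4.1). The associative examples remain non-isomorphic after any of the twists found in [9]. The groups have Kazhdan's property (T).

We also prove that every algebra isotypic to a finitely generated PI-algebra is isomorphic to it (Theorem 5.4). Over a countable or algebraically closed field, the two theorems settle the Problem for all varieties of associative algebras (Corollary 5.5).

The earlier results on the Problem that we know of are positive. Myasnikov and Romanovskii [12] showed that finitely generated nilpotent, metabelian, polycyclic and free solvable groups are determined by their types. A finitely generated commutative ring is determined, among such rings, by a single sentence [1]. Finitely generated groups that are elementarily equivalent but not isomorphic have been known since [19], but elementary equivalence is weaker than isotypy.

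Our construction combines two kinds of absorption of a direct factor. One algebra absorbs a factor $C$ as far as first-order logic can tell. Another absorbs $C\times C'$ up to isomorphism, but does not absorb $C$ alone. The second phenomenon goes back to Hanf [7] for Boolean algebras. Finitely generated groups isomorphic to their own proper direct factors were constructed by Tyrer Jones [17]. We also use diagonal products in the manner of B. H. Neumann [13], and operators satisfying relations of Cuntz type [3].

## 2. TYPES, DIRECT PRODUCTS AND ELEMENTARY MATRICES

Associative algebras and their subalgebras contain $1$. The language of $K$-algebras has a unary operation for each scalar. The word *structure* means an associative algebra, a Lie algebra or a group.

**Definition 2.1.** [15] The *type* of a finite tuple $a$ in a structure $M$ is the set of first-order formulas true of $a$. Two structures are *isotypic* if the same types occur in them.

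Structures that embed elementarily into each other are isotypic. Conversely, suppose that $a$ generates $M$ and that a tuple $b$ in $M'$ has the same type as $a$. Every element of $M$ is a term in $a$, so $a\mapsto b$ extends to an elementary embedding $M\to M'$.

We use the following standard consequences of the Feferman–Vaught theorem.

**Proposition 2.2.** [6], [8, §9.6]

1. *For every formula $\varphi(x)$ there are a finite set $\Delta$ of formulas in $x$ and a number $N$ with the following property. The truth of $\varphi$ in a finite product $\prod (M_i,a_i)$ depends only on how many factors have each $\Delta$-type, where all numbers $\ge N$ are identified.*
2. *A direct product of two elementary embeddings is elementary.*

**Definition 2.3.** A sequence $(C_j,c_j)$ of structures with distinguished tuples *converges* to $(C,c)$ if every formula true of $c$ is true of $c_j$ for almost all $j$.

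**Proposition 2.4.** *Let $(C_j,c_j)$ converge to $(C,c)$, and let $M$ be generated by a tuple $a$. Suppose that for every $J$ there is a decomposition*
$$(M,a)\cong (C_1,c_1)\times\dots\times(C_J,c_J)\times(M_J,a_J).$$
*Then $M$ embeds elementarily into $M\times C$.*

*Proof.* Given a formula $\varphi$, take $\Delta$ and $N$ from Proposition 2.2. For large $J$, at least $N$ of the first $J$ factors have the same $\Delta$-type as $(C,c)$. Adding the factor $(C,c)$ then does not change the truth of $\varphi$. Hence $a$ and $(a,c)$ have the same type. □

To pass from associative algebras to Lie algebras and groups we use $3\times3$ matrices. Let $e_{ij}$ be the matrix units, and put $x_{ij}(a)=1+ae_{ij}$.

**Definition 2.5.** For an algebra $R$, let $sl(R)$ be the Lie algebra generated by all $ae_{ij}$, and let $EL(R)$ be the group generated by all $x_{ij}(a)$. Here $a\in R$ and $i\ne j$. Whenever $EL$ is used, we take $K=\mathbb F_2$.

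Both constructions preserve finite direct products. For distinct $i,j,k$ we have
$$[ae_{ij},be_{jk}]=ab\,e_{ik},\qquad [x_{ij}(a),x_{jk}(b)]=x_{ik}(ab). \tag{2.1}$$
Therefore a generating tuple $c=(c_p)$ of $R$ gives generating tuples $(e_{ij},c_pe_{ij})$ of $sl(R)$ and $(x_{ij}(1),x_{ij}(c_p))$ of $EL(R)$. We call all three tuples *marked*. If $w$ is a noncommutative polynomial over $\mathbb Z$, then $w(c)e_{12}$ and $x_{12}(w(c))$ are words in the marked tuples, and these words do not depend on $R$.

Write $Z(R)$ for the centre of $R$. The *centroid* of a Lie ring is the ring of additive maps $\phi$ satisfying $\phi[g,h]=[\phi g,h]$.

**Proposition 2.6.**

1. *The centroid of $sl(R)$ is $Z(R)$.*
2. *If $EL(R)=U\times V$, then $U=EL(\varepsilon R)$ and $V=EL((1-\varepsilon)R)$ for a central idempotent $\varepsilon$.*
3. *The centre of $EL(R)$ consists of scalar matrices with entries in $Z(R)^\times$. It contains $z\cdot1$ whenever $z\in Z(R)$ is a commutator of two units of $R$.*

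*Proof.* Comparing entries gives the following fact.

$(*)$ A matrix commuting with $e_{12}$, $e_{32}$ and all $be_{13}$ has the form $z\cdot 1+ye_{12}$ with $z\in Z(R)$.

(1) Let $\phi$ be in the centroid. Then $\phi(ae_{12})$ commutes with every element of $sl(R)$ that commutes with $ae_{12}$, so it has the form $(*)$. Hence $\phi(ae_{13})=[\phi(ae_{12}),e_{23}]\in Re_{13}$. By symmetry, $\phi(ae_{ij})=\phi_{ij}(a)e_{ij}$ for all $i\neq j$. Now (2.1) gives
$$\phi_{ik}(ab)=\phi_{ij}(a)b=a\phi_{jk}(b).$$
So all the $\phi_{ij}$ are multiplication by one central element, and so is $\phi$. The converse inclusion is clear.

(2) The $U$-component $g$ of $x_{12}(a)$ commutes with the centralizer of $x_{12}(a)$, so it has the form $(*)$. The $U$-component of $x_{13}(a)=[x_{12}(a),x_{23}(1)]$ is therefore
$$[g,x_{23}(1)]=x_{13}(z^{-1}y).$$
Put $J=\{a: x_{13}(a)\in U\}$ and $J'=\{a:x_{13}(a)\in V\}$. We have shown that $R=J\oplus J'$. Since $U$ and $V$ are normal, (2.1) shows that $J$ and $J'$ are ideals, and that $x_{ij}(J)\subseteq U$ and $x_{ij}(J')\subseteq V$ for all $i\ne j$. This proves (2).

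(3) The first assertion follows by comparing entries. For a unit $a$, the matrix $diag(a,a^{-1},1)$ lies in $EL(R)$, as do its permutations. The commutator of $diag(a,a^{-1},1)$ and $diag(b,1,b^{-1})$ is $diag([a,b],1,1)$. Multiplying three such matrices gives $[a,b]\cdot1$. □

## 3. ALGEBRAS OF STACK OPERATORS AND THEIR SUBDIRECT PRODUCTS

In Sections 3 and 4 the field $K$ is countable or algebraically closed. Put
$$\Omega^0=K[q^{\pm1}],\qquad \Omega^1=K[q^{\pm1},r^{\pm1}].$$
In $\Omega^0$ the letter $r$ means $1$.

Let $Y$ be the set of sequences $y=(y_1,y_2,\dots)$ in $\mathbb Z^2$ with finitely many non-zero terms, and let $o$ be the zero sequence. For $\nu\in\{0,1\}$, consider the free $\Omega^\nu$-module with basis $\delta_y$, $y\in Y$. Given $\alpha:\mathbb Z\to\{0,1\}$, define the following operators on it, where $y_1=(a,b)$:

$$t\delta_y=\delta_{((a+1,b),y_2,\dots)},\qquad s\delta_y=\delta_{((a,b+1),y_2,\dots)},$$
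$$u\delta_y=\delta_{(0,y_1,y_2,\dots)},\qquad v\delta_y=\begin{cases}\delta_{(y_2,y_3,\dots)}&\text{if } y_1=0,\\ 0&\text{otherwise,}\end{cases}$$
$$h\delta_y=q^ar^b\delta_y,\qquad d\delta_y=\alpha(b)\delta_y .$$

**Definition 3.1.** The algebra $C^\nu_\alpha$ is the $K$-algebra of operators generated by the marked tuple $(t,t^{-1},s,s^{-1},h,h^{-1},u,v,d)$. We call $\nu$ its *kind*.

Direct calculation gives, for all $n\in\mathbb Z$,
$$vu=1,\qquad vt^nu=0\ \ (n\neq0),\qquad vs^{-n}ds^nu=\alpha(n), \tag{3.1}$$
$$hth^{-1}t^{-1}=q,\qquad hsh^{-1}s^{-1}=r. \tag{3.2}$$

**Proposition 3.2.** *The centre of $C^\nu_\alpha$ is $\Omega^\nu$.*

*Proof.* By (3.2), the centre contains $\Omega^\nu$. Let $z$ be central. Since $u\delta_o=\delta_o$, the vector $z\delta_o$ is fixed by $u$. For $y\ne o$, the operator $u$ moves the last non-zero term of $y$ to the right. Hence $z\delta_o=\lambda\delta_o$ for some $\lambda\in\Omega^\nu$. Every $\delta_y$ is obtained from $\delta_o$ by applying $t^{\pm1}$, $s^{\pm1}$ and $u$. So $z=\lambda$. □

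Let $\Phi$ denote any of the constructions $R\mapsto R$, $sl$ or $EL$. We now choose the parameter $\alpha$.

**Proposition 3.3.** *There are pairwise distinct functions $\alpha,\alpha_1,\alpha_2,\dots$ such that:*

1. *for each $\Phi$ and $\nu$, the marked structures $\Phi(C^\nu_{\alpha_j})$ converge to $\Phi(C^\nu_\alpha)$;*
2. *for $\Phi=sl$ and $\Phi=EL$, and for all $j,\nu,\nu'$, the Lie rings or groups $\Phi(C^\nu_{\alpha_j})$ and $\Phi(C^{\nu'}_\alpha)$ are not isomorphic.*

*Proof.* Choose a countable subfield $K_0$ such that every finite subset of $K$ is carried into $K_0$ by an automorphism of $K$. If $K$ is countable, take $K_0=K$. Otherwise take an algebraically closed subfield of countably infinite transcendence degree. Automorphisms of $K$ act semilinearly on every $\Phi(C^\nu_\beta)$ and fix the marked tuple. So it suffices to check (1) on formulas with scalars in $K_0$, and there are countably many of these.

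Assign to each $\beta\in\{0,1\}^{\mathbb Z}$ the truth values of these formulas at the marked tuples, for all $\Phi$ and $\nu$. This maps $\{0,1\}^{\mathbb Z}$ into a Cantor space, and the map is injective by (3.1). An uncountable subset of a second countable space contains one of its condensation points. Hence there is an $\alpha$ such that every neighbourhood of its image contains the images of uncountably many $\beta$.

Suppose that $\Phi(C^\nu_\beta)\cong\Phi(C^{\nu'}_\alpha)$ as Lie rings or groups. By (2.1) and (3.1), the image of the marked tuple determines $\beta$: each value $\beta(n)$ is read off from the vanishing of a fixed word. Up to automorphisms of $K$, there are only countably many finite tuples in $\Phi(C^{\nu'}_\alpha)$. So only countably many $\beta$ admit such an isomorphism. Discard them, and choose distinct $\alpha_j$ among the rest whose images tend to the image of $\alpha$. □

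Fix these functions, and write $C^\nu=C^\nu_\alpha$. Let $B^\nu$ be the subalgebra of $\prod_{j\ge1}C^\nu_{\alpha_j}$ generated by the nine sequences of marked generators.

**Proposition 3.4.** *The algebra $B^\nu$ contains every factor $C^\nu_{\alpha_j}$. For each $\Phi$, the structure $\Phi(B^\nu)$ embeds elementarily into $\Phi(B^\nu)\times\Phi(C^\nu)$.*

*Proof.* By (3.1), $B^\nu$ contains the sequence $w_n=(\alpha_j(n))_j$ for every $n$. By Proposition 3.3(1), $\alpha_j\to\alpha$ pointwise.

Fix $j$. Since $\alpha_j\neq\alpha$, a single value of $n$ separates $\alpha_j$ from almost all $\alpha_i$. Finitely many further values separate it from the remaining ones. So a product of elements $w_n$ and $1-w_n$ is the $j$-th coordinate idempotent. The projection of $B^\nu$ to the $j$-th factor is onto, so $B^\nu$ contains that factor.

Thus any finite number of the marked factors split off from $B^\nu$, and likewise from $\Phi(B^\nu)$. Now apply Proposition 2.4. □

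For the second kind of absorption, put $C_m=C^0$ for even $m\geq0$ and $C_m=C^1$ for odd $m\ge1$.

**Definition 3.5.** The algebra $D$ is the subalgebra of $\prod_{m\ge0}C_m$ generated by the nine constant sequences of marked generators, together with
$$\tau=(t^m)_{m\ge0}\qquad\text{and}\qquad\tau^{-1}.$$

By (3.2), $D$ contains the central units $(q)_m$ and
$$\kappa=h\tau h^{-1}\tau^{-1}=(q^m)_m.$$

**Proposition 3.6.** *The algebra $D$ contains every factor $C_m$, and $D\cong C^0\times C^1\times D$.*

*Proof.* By (3.1), $vt^{-n}\tau u$ is the $n$-th coordinate idempotent. This gives the first assertion. It follows that $D=C_0\times C_1\times D'$, where $D'$ is the projection of $D$ to the coordinates $m\ge2$. Renumber these coordinates by $m\mapsto m-2$. Then $D'$ is generated by the constant sequences and $(t^2\tau)^{\pm1}$, so it becomes $D$. □

Every unit of $\Omega^\nu$ is a non-zero scalar times a monomial. Write $\deg$ for the exponent of $q$ in it. The next lemma is what prevents $D$ from absorbing $C^0$ alone.

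**Lemma 3.7.** *If $z$ is a central unit of $D$, then there are integers $a,b$ such that $\deg z_m=am+b$ for all large $m$, of both parities.*

*Proof.* Let $w$ be a word in the generators of $D$. We claim that one of the following holds for all large $m$. Either $w_m\delta_o=0$, or
$$w_m\delta_o=q^{am+b}r^c\,\delta_{y(m)},\qquad y(m)_i=(a_im+a_i',\,b_i),$$
with integers that do not depend on $m$, almost all of them zero. For even $m$ we read $r=1$.

The claim follows by induction on the length of $w$. The operators $t^{\pm1},s^{\pm1},\tau^{\pm1},u,h^{\pm1}$ preserve this form. The operator $d$ multiplies by the constant $\alpha(b_1)$. The operator $v$ tests whether $y(m)_1=0$, and for large $m$ this holds exactly when $a_1=a_1'=b_1=0$.

Consequently, for any $z\in D$ there is a Laurent polynomial $P$ such that the coefficient of $\delta_o$ in $z_m\delta_o$ equals $P(q^m,q,r)$ for all large $m$. If $z$ is a central unit, this coefficient is $z_m$, by Proposition 3.2, and it is a unit of $\Omega^\nu$. For large odd $m$, distinct monomials of $P$ remain distinct after the substitution. So $P$ has exactly one term, and the lemma follows. □

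## 4. NON-ISOMORPHIC ISOTYPIC ALGEBRAS AND GROUPS

For $k\geq0$ put
$$A_k=B^0\times B^1\times D\times (C^0)^{\times k}.$$
These algebras are finitely generated.

**Theorem 4.1.** *Let $K$ be a countable or algebraically closed field. In each of the following sequences, every member is finitely generated and embeds elementarily into every other member. In particular, all members of a sequence are isotypic.*

1. *The associative $K$-algebras $A_0,A_1,\dots$. No two of them are isomorphic or anti-isomorphic, even as rings.*
2. *The Lie $K$-algebras $sl(A_0),sl(A_1),\dots$. No two of them are isomorphic, even as Lie rings.*
3. *For $K=\mathbb F_2$, the groups $EL(A_0),EL(A_1),\dots$. No two of them are isomorphic.*

*Proof.* **Elementary embeddings.** By Propositions 3.4 and 2.2(2), $\Phi(A_k)$ embeds elementarily into $\Phi(A_k)\times\Phi(C^\nu)$ for both values of $\nu$.

Taking $\nu=0$ repeatedly, we embed $\Phi(A_0)$ elementarily into every $\Phi(A_l)$. Taking $\nu=1$ a total of $k$ times, we embed $\Phi(A_k)$ elementarily into $\Phi(A_k\times(C^1)^{\times k})$. The latter is isomorphic to $\Phi(A_0)$ by Proposition 3.6. Composing gives an elementary embedding $\Phi(A_k)\to\Phi(A_l)$ for all $k,l$.

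**Reduction of (1) to (2).** A ring isomorphism $A_k\to A_l$ induces an isomorphism of Lie rings $sl(A_k)\to sl(A_l)$. So does an anti-isomorphism, followed by the negative transpose. It remains to show that $k=l$ whenever there is an isomorphism $\theta:\Phi(A_k)\to\Phi(A_l)$, where $\Phi$ is $sl$ or $EL$.

**The isomorphism permutes the factors.** By Propositions 3.4 and 3.6, $A_k$ lies in a product $\prod_{i\in I_k}C_i$ and contains each factor. The index set $I_k$ consists of the indices of $B^0$ and $B^1$, the indices $m\geq0$ of $D$, and $k$ *extra* indices.

The centres of the factors are domains. Hence the primitive central idempotents of $A_k$ are exactly the coordinate idempotents. By Proposition 2.6(1) and (2), there are a bijection $\pi:I_l\to I_k$ and isomorphisms $\theta_i:\Phi(C_{\pi(i)})\to\Phi(C_i)$ such that
$$\theta(g)_i=\theta_i(g_{\pi(i)}). \tag{4.1}$$

By Proposition 3.3(2), $\pi$ maps the indices of $B^0\times B^1$ onto themselves. It also preserves kinds. Indeed, the centroids of $sl(C^0)$ and $sl(C^1)$ have Krull dimensions $1$ and $2$. By Proposition 2.6(3) and (3.2), the centres of $EL(C^0)$ and $EL(C^1)$ are $\langle q\rangle\cong\mathbb Z$ and $\langle q,r\rangle\cong\mathbb Z^2$.

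**The permutation is eventually a translation.** Let $\hat q,\hat\kappa\in A_k$ have $D$-components $(q)_m$ and $\kappa$, and all other components equal to $1$. Both are central, and both are commutators of units. In the Lie case they belong to the centroid of $\Phi(A_k)$, and in the group case to its centre.

In both cases $\theta$ and the $\theta_i$ act on these centroids or centres, and (4.1) holds for this action too. So $\theta(\hat q)$ and $\theta(\hat\kappa)$ are central units of $A_l$. If $m$ is a large index of $D$, then $\pi(m)$ is also an index of $D$, since there are only finitely many extra indices. For such $m$,
$$\theta(\hat q)_m=\theta_m(q),\qquad \theta(\hat\kappa)_m=\theta_m(q)^{\pi(m)}. \tag{4.2}$$

For large even $m$ we have $\deg\theta_m(q)=\pm1$. In the group case, this holds because $\theta_m$ is an automorphism of $\langle q\rangle$. In the Lie case, $\theta_m$ is a ring automorphism of $K[q^{\pm1}]$. It preserves the largest subfield $K$, and so induces an automorphism of the group of units modulo $K^\times$, which is $\mathbb Z$.

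By Lemma 3.7, $\deg\theta(\hat q)_m$ is eventually an affine function of $m$. It is therefore constant, equal to $\pm1$, for all large $m$ of both parities. Now apply Lemma 3.7 to $\theta(\hat\kappa)$. By (4.2), there are integers $a,b$ with
$$\pi(m)=am+b\qquad\text{for all large } m .$$
The numbers $\pi(m)$ include all large integers, so $a=1$.

**Counting.** All extra indices have kind $0$. Hence $\pi$ permutes the odd indices of $D$. A permutation of the odd positive integers that is eventually translation by $b$ must have $b=0$.

So $\pi$ fixes all large indices of $D$. For large $N$ it then maps the set consisting of $0,\dots,N$ and the $l$ extra indices bijectively onto the set consisting of $0,\dots,N$ and the $k$ extra indices. Thus $k=l$. □

The groups in Theorem 4.1 have property (T), since $EL_3$ of any finitely generated ring does [5]. For groups, and for algebras over a countable field, no larger family is possible: a finitely generated structure isotypic to a given one embeds into it, so there are at most countably many up to isomorphism.

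## 5. ISOTYPIC ALGEBRAS IN PROPER VARIETIES OF ASSOCIATIVE ALGEBRAS

In this section $K$ is any field. We write $S\prec R$ when $S$ is an elementary subalgebra of $R$. We use the following known facts.

- (a) If a finitely generated algebra is a finite module over a central subalgebra, then that subalgebra is finitely generated (Artin–Tate; [11, Chapter 13]).
- (b) A tensor product of two PI-algebras is a PI-algebra [16].
- (c) Simple modules over a finitely generated PI-algebra are finite-dimensional [11, Chapter 13].
- (d) Let $S\subseteq R$ be rings. Suppose that every finite system $\sum_j s_{ij}y_j=s_i$ over $S$ that is solvable in $R$ is solvable in $S$. Then $M\to M\otimes_SR$ is injective for every right $S$-module $M$ (Cohn's purity criterion; [10, §4]).

**Lemma 5.1.** *If $S\prec R$, where $S$ is finite-dimensional and $R$ is finitely generated, then $S=R$.*

*Proof.* Put $Z=Z(S)$ and $Z'=Z(R)$. Then $Z\prec Z'$. Choose $b_1,\dots,b_n$ with $S=\sum Zb_i$. This is a first-order property of the $b_i$, so $R=\sum Z'b_i$. By (a), $Z'$ is finitely generated.

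A maximal ideal $\mathfrak m$ of $Z$ is finitely generated, hence definable. So $Z/\mathfrak m\prec Z'/\mathfrak mZ'$ is an extension of fields. By the Nullstellensatz this extension is algebraic. It is then trivial, because a polynomial over $K$ has the same number of roots in both fields.

Thus $\mathfrak m(Z'/Z)=Z'/Z$ for every $\mathfrak m$. Some product of maximal ideals of $Z$ is zero. Hence $Z'=Z$ and $R=S$. □

**Lemma 5.2.** *Let $S\prec R$ be finitely generated algebras, and let $J$ be an ideal of finite codimension in $R$. Then $R=S+J$.*

*Proof.* We may assume that $J\ne R$. Put $J_0=J\cap S$, and choose a basis $b_1=1,b_2,\dots,b_n$ of a complement to $J_0$ in $S$. For each generator $x$ of $S$ and each $i$, write $b_ix$ as a linear combination of the $b$'s plus an element of $J_0$. Call the resulting elements of $J_0$ $g_1,\dots,g_p$.

The space $\sum Kb_i+\sum g_jS$ is a right ideal containing $1$. Therefore $J_0=\sum g_jS$.

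Since $S\prec R$, the set $J_1=\sum g_jR$ is a two-sided ideal of $R$, and $S/J_0\prec R/J_1$. By Lemma 5.1, $R=S+J_1$. Finally, $J_1\subseteq J$. □

**Proposition 5.3.** *Let $S\prec R$ be finitely generated PI-algebras. Then $S=R$.*

*Proof.* Consider the derivation
$$\partial:R\to R\otimes_SR,\qquad \partial x=1\otimes x-x\otimes1.$$
It vanishes on $S$. The $R$-bimodule $N$ generated by $\partial R$ is finitely generated, because $R$ is a finitely generated algebra.

Suppose that $N\ne0$. Then $N$ has a simple quotient $\bar N$. By (b) and (c), applied to $R\otimes_KR^{op}$, the bimodule $\bar N$ is finite-dimensional. Let $\bar\partial:R\to\bar N$ be the induced derivation. The set
$$J=\{x\in R:\ x\bar N=\bar Nx=0,\ \bar\partial x=0\}$$
is an ideal of finite codimension. By Lemma 5.2, $R=S+J$, and so $\bar\partial=0$. This is impossible, since $\bar\partial R$ generates $\bar N$.

Hence $x\otimes1=1\otimes x$ for all $x\in R$. It follows that the map $R/S\to(R/S)\otimes_SR$ is zero. This map is injective by (d), because $S\prec R$. So $R=S$. □

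**Theorem 5.4.** *Let $R$ be a finitely generated PI-algebra over any field. Every algebra isotypic to $R$ is isomorphic to $R$.*

*Proof.* Let $R'$ be isotypic to $R$, and let $a$ be a generating tuple of $R$. Choose a tuple $a'$ in $R'$ with the same type as $a$. It generates a copy of $R$.

Take any $b'\in R'$, and realize the type of $(a',b')$ by a tuple $(a'',b'')$ in $R$. Then $a''$ has the same type as $a$, so it generates an elementary subalgebra of $R$. By Proposition 5.3, this subalgebra is $R$. Thus $b''$ is a polynomial in $a''$, and $b'$ is the same polynomial in $a'$. Hence $a'$ generates $R'$, and $R'\cong R$. □

Theorems 4.1 and 5.4 together give the following.

**Corollary 5.5.** *Let $K$ be countable or algebraically closed, and let $\Theta$ be a variety of associative $K$-algebras. The finitely generated algebras of $\Theta$ are determined up to isomorphism by their logical geometry if and only if $\Theta\ne\mathcal A$.*

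Two questions remain. Our choice of $\alpha$ is not constructive, and we do not know whether finitely presented counterexamples exist. We also do not know whether Theorem 4.1(1) and (2) hold over the remaining uncountable fields, such as $\mathbb R$.
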